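# Asymptotic uniformity of 'accept all' edge swap dynamics for arbitrary degree sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edge swap dynamics in which every allowed move is accepted visits each graph with a frequency proportional to its mobility, the number of swaps that can act on it. This measure is known to become uniform when $\langle k^2\rangle k_{\max}/\langle k\rangle^2\ll N$. We show that no such condition is needed. For every degree sequence, the total variation distance from the uniform measure is at most $C\bar n^{-1/20}$, where $\bar n$ is the average mobility and $C$ is an absolute constant. Unless the mobility is exactly constant, the bias therefore vanishes if and only if the number of graphs with the prescribed degrees diverges. An explicit family shows that the exponent cannot be raised above $1/4$.

**Keywords:** Random graphs · Edge switching · Concentration of measure

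## 1 Introduction

This paper sets out to determine for which degree sequences the simplest edge swap dynamics samples graphs without bias. Let $\Omega$ be the set of simple graphs $\mathbf c$ on $N$ labelled nodes with degrees $\mathbf k=(k_1,\dots,k_N)$, and assume $|\Omega|\ge2$. The mobility $n(\mathbf c)$ is the number of edge swaps that can act on $\mathbf c$, and $\bar n$ is its uniform average over $\Omega$. The 'accept all' process executes one of these swaps, drawn uniformly, at every step. Its invariant measure is $p_\infty(\mathbf c)=n(\mathbf c)/(\bar n|\Omega|)$, and we measure its bias by
$$\varepsilon(\mathbf k)=\frac12\sum_{\mathbf c\in\Omega}\Big|p_\infty(\mathbf c)-\frac1{|\Omega|}\Big| .$$
This is the largest error that the process makes in the average of an observable with values in $[0,1]$.

The existence of a bias has long been recognized in statistics and ecology [2,3]. Coolen, De Martino and Annibale [1] found an exact formula for $n(\mathbf c)$, and deduced that the bias disappears when
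$$\langle k^2\rangle k_{\max}/\langle k\rangle^2\ll N, \tag{1}$$
where $\langle k^m\rangle=N^{-1}\sum_ik_i^m$. Mobility bounds for directed graphs followed in [4], and the mobility has since been studied combinatorially as the '2-switch-degree' [5]. The criteria known to us all bound $n(\mathbf c)$ graph by graph, so they cannot reach sequences for which it varies widely. In 2026, polynomial mixing for arbitrary degrees was proved by Fu, Qin and Wang for bipartite graphs [6], and in a preprint by OpenAI for simple graphs [7]. Those results concern processes that are uniform by construction. They do not estimate $\varepsilon$, but we build on their methods.

Our main result removes condition (1).

**Theorem.** *There is an absolute constant $C$ such that, for every degree sequence with $|\Omega|\ge2$,*
$$\varepsilon(\mathbf k)\le C\,\bar n^{-1/20},\qquad\text{and}\qquad 2\bar n\ge Y:=\sum_{i<j}\min(k_i,k_j)-\frac12\sum_ik_i^2 . \tag{2}$$

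Section 2 derives a variance inequality valid for all degree sequences. Section 3 splits the mobility into a part that is nearly fixed by the degrees and a part to which this inequality applies. Section 4 proves the theorem, turns it into a necessary and sufficient condition for uniformity, and tests its limits on two solvable examples. Three technical estimates are proved in the appendices.

## 2 Formalism and general properties

### 2.1 Basic definitions

The symbols $\mathbb E$, $\mathbb P$ and $\mathrm{Var}$ refer to the uniform measure on $\Omega$, so that $\varepsilon=\mathbb E|n-\bar n|/2\bar n$. We write $(f,g)=\mathbb E[fg]$, $\mathbb E[f;\mathcal A]=\mathbb E[f1_{\mathcal A}]$, and $\partial_i$ for the set of neighbours of $i$. The sign $\lesssim$ denotes inequality up to an absolute constant.

Two disjoint node pairs $a,b$ define a swap $F_{ab}=F_{ba}$. Its *diagonals* are $a$ and $b$, and its *sides* are the four pairs with one node in each diagonal. It is *allowed* if the links among its sides form a perfect matching, and it then inverts all four sides. Allowed swaps connect $\Omega$ [8]. An *oriented swap* is an ordered pair $(a,b)$ with $F_{ab}$ allowed. We put $\Delta_Ff(\mathbf c)=f(F\mathbf c)-f(\mathbf c)$.

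Let $\Phi_a$ be the set of allowed swaps with diagonal $a$, and $n_a=|\Phi_a|$. Then $n_i=\sum_jn_{ij}$ counts the allowed swaps through node $i$, and $\sum_an_a=2n$, $\sum_in_i=4n$.

For $a=\{i,j\}$, let $T_a$ be the set of nodes outside $a$ that are linked to exactly one of $i,j$. It has two *parts*, one linked to $i$ and one to $j$, of sizes $\alpha_a\ge\beta_a$ in some order. The swap $F_{ab}$ is allowed exactly when $b$ has one node in each part. Hence
$$t_a:=|T_a|=\alpha_a+\beta_a,\qquad \alpha_a-\beta_a=|k_i-k_j|,\qquad n_a=\alpha_a\beta_a .$$
From $\beta_{ij}=\min(k_i,k_j)-c_{ij}-(\mathbf c^2)_{ij}$ we obtain
$$Y_i:=\sum_{j\ne i}\beta_{ij}=\sum_{j\ne i}\min(k_i,k_j)-\sum_{u\in\partial_i}k_u . \tag{3}$$
Summing over $i$ gives $\sum_a\beta_a=Y$. Thus $2n(\mathbf c)\ge Y$ for every graph, which proves the second part of (2).

We will twice use the following count. Take $m$ distinct ordered pairs $(j,v)$ that are all links or all non-links. Call an ordered couple $(j,v),(j',v')$ *good* if its four nodes are distinct and $F_{\{j,j'\}\{v,v'\}}$ is allowed. Each allowed swap arises from at most four couples. If at most $md$ of the $m^2$ couples fail to be good, then $m^2\le md+4n$, so
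$$m\le d+2\sqrt n . \tag{4}$$

### 2.2 A variance inequality for arbitrary degrees

The *$a$-fibre* of a graph consists of all graphs obtained by redistributing $T_a$ between the two nodes of $a$, keeping their degrees. Uniform resampling within it is the Curveball move [9]. Let $E_a$ denote averaging over $a$-fibres, and let $h_a=1-E_a$. Both are orthogonal projections.

A fibre is a Johnson graph, whose spectrum is classical [10]. With $t=t_a$, its functions split into inequivalent irreducible representations $V_0,\dots,V_{\beta_a}$ of the permutations of $T_a$, where $\dim V_m=\binom tm-\binom t{m-1}$. Functions of the assignments of two nodes lie in $V_0+V_1+V_2$. The Laplacian $-\sum_{F\in\Phi_a}\Delta_F$ equals $m(t-m+1)$ on $V_m$. In particular, with empty sums contributing zero,
$$\|h_af\|^2\le\frac12\,\mathbb E\Big[\frac1{t_a}\sum_{F\in\Phi_a}(\Delta_Ff)^2\Big]. \tag{5}$$

Put $H=\sum_ah_a$ and $H_i=\sum_{a\ni i}h_a$. Appendix A shows, by sharpening the argument of [7], that for all $g$
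$$\sum_i\|H_ig\|^2\le\|Hg\|^2,\qquad \sum_a\|h_ag\|^2\le\tfrac12\|Hg\|^2. \tag{6}$$
This gives an inequality of Efron–Stein type [11], in which one function per node may be chosen freely.

**Lemma 1.** *For any real functions $f,f_1,\dots,f_N$ on $\Omega$,*
$$\sqrt{\mathrm{Var}\,f}\le\Big(\sum_i\|f_i\|^2\Big)^{1/2}+\Big(\frac12\sum_{i<j}\|h_{ij}(f-f_i-f_j)\|^2\Big)^{1/2}.$$

*Proof.* Since swaps connect $\Omega$, the kernel of $H$ consists of the constants. So $f-\mathbb Ef=Hg$ for some $g$, and
$$\mathrm{Var}\,f=\sum_a(f,h_ag)=\sum_i(f_i,H_ig)+\sum_{i<j}\big(h_{ij}(f-f_i-f_j),h_{ij}g\big).$$
Apply Cauchy–Schwarz and (6) to each sum, and use $\|Hg\|^2=\mathrm{Var}\,f$. ∎

## 3 Statistics of the graph mobility

Throughout this section $\sigma\ge\bar n$ is a cutoff. Graphs with mobility above it enter through the error term
$$\tau(\sigma)=\mathbb E[n;\,n>\sigma],$$
which will be bounded in Section 4.1.

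### 3.1 Swaps between very different nodes

An allowed swap $F_{ab}$ has $t_a\ge2$. If $t_a=2$, the two nodes of $a$ have equal degrees and the swap merely exchanges their labels. Among the other swaps, large values of $t_b$ are rare.

**Lemma 2.** *Let $A,B\ge1$, and let $J$ be a set of integers that are all at least $A+2$. Let $n_J$ count the oriented swaps $(a,b)$ with $t_a\in J$. The expected number of these that have $t_b\ge B$ is*
$$\lesssim\ \bar n\sqrt{\sigma/(AB^2)}+\mathbb E[n_J;\,n>\sigma].$$

The proof is in Appendix B.

### 3.2 The contribution of large degree classes

Fix $\kappa\ge\sqrt{32\sigma}$. A *large class* is the set of all nodes of one degree, provided there are at least $\kappa$ of them. An allowed swap is *ordinary* if neither diagonal lies inside a large class. Let $X(\mathbf c)$ count the ordinary swaps.

**Lemma 3.** *There is a constant $y\in[0,5\bar n]$ such that $\mathbb E|n-X-y|\lesssim\bar n\sqrt\sigma/\kappa+\tau(\sigma)$.*

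*Proof.* Fix a graph with $n\le\sigma$, and a large class $\mathcal K$ of degree $k$.

(i) For $i,j\in\mathcal K$, either $n_{ij}\ge1$ or $t_{ij}=0$. The latter says that exchanging $i$ and $j$ is an automorphism, which defines an equivalence relation. Let $\mathcal K_0$ be a largest equivalence class, and call its nodes *clean*. Each node of $\mathcal K$ is inequivalent to at least $|\mathcal K\setminus\mathcal K_0|$ others, so $|\mathcal K||\mathcal K\setminus\mathcal K_0|\le4n$. Therefore
$$\frac{|\mathcal K\setminus\mathcal K_0|}{|\mathcal K|}\le\frac{4\sigma}{\kappa^2}\le\frac18,\qquad |\mathcal K_0|-2\ge\frac\kappa2 . \tag{7}$$

(ii) Let $j$ be clean, $v\in\partial_j$ and $u\notin\partial_j\cup\{j\}$. Every node of $\mathcal K_0\setminus\{u,v\}$ is linked to $v$ and not to $u$. If $k_u\ge k_v$, this would give $n_{uv}\ge\kappa^2/4>\sigma$. Hence
$$t_{uv}\ge\kappa/2,\qquad k_v>k_u . \tag{8}$$
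So $\partial_j$ consists of the $k$ nodes of highest degree other than $j$. By (3), $Y_j$ equals a number $z_{\mathcal K}$ that depends on the degrees only.

Define $y=\sum_{\mathcal K}|\mathcal K|z_{\mathcal K}$ and $y_0=\sum_{\mathcal K}|\mathcal K_0|z_{\mathcal K}$, summing over large classes. Since $y_0=\sum_{j\text{ clean}}Y_j\le4n$, (7) gives $y\le5n$ and $|y-y_0|\lesssim n\sigma/\kappa^2$. Some graph has $n\le\bar n$, so $y\le5\bar n$.

(iii) Let $R$ count the oriented swaps with $t_a\ge3$ and $t_b\ge\kappa/2$. By (8), it includes all those for which $a$ contains a clean node and $t_a\ge3$.

Let $n'$ count the allowed swaps with a diagonal $\{j,w\}$ such that $j$ is clean and $t_{jw}=2$. Here $w$ is a non-clean node of the same class, so these swaps are not ordinary. Their other diagonal has unequal degrees by (8). They therefore correspond one-to-one to the nonzero terms with $t_{jw}=2$ in $y_0=\sum_{j\text{ clean}}\sum_w\beta_{jw}$, each of which equals 1. Using $\beta_{jw}\le n_{jw}$ for the other terms gives $0\le y_0-n'\le2R$.

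(iv) Every remaining non-ordinary swap is counted by $R$, or has a diagonal $\{w,w'\}\subseteq\mathcal K\setminus\mathcal K_0$. For $j\in\mathcal K_0$ we have $c_{jw}=c_{jw'}$ by (8), so $t_{ww'}\le t_{jw}+t_{jw'}$. Within a class $n_a=t_a^2/4$, and hence $n_{ww'}\le2n_{jw}+2n_{jw'}$. Averaging over $j$ gives
$$\sum_{a\subseteq\mathcal K\setminus\mathcal K_0}n_a\le\frac{2|\mathcal K\setminus\mathcal K_0|}{|\mathcal K_0|}\sum_{a\subseteq\mathcal K}n_a .$$

Together with (7), these steps give $|n-X-y|\lesssim R+n\sigma/\kappa^2$ whenever $n\le\sigma$. If $n>\sigma$, then $|n-X-y|\le5n$. Lemma 2 with $A=1$ and $B=\kappa/2$ bounds $\mathbb ER$ and completes the proof. ∎

### 3.3 Swaps that share a side

Given $M$, call a node pair *crowded* if it is a side of more than $M$ ordinary swaps. Let $D(\mathbf c)$ count the ordinary swaps with a crowded side.

**Lemma 4.** *Suppose also that $\kappa\ge\sqrt\sigma\log\kappa$. There is an absolute constant $C_1$ such that, for $M=C_1\kappa$,*
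$$\mathbb ED\lesssim\bar n\sqrt\sigma\,\kappa^{-3/4}+\tau(\sigma).$$

*Proof.* The allowed swaps with side $\{i,u\}$ have diagonals $\{i,j\}$ and $\{u,v\}$, where $c_{jv}=c_{iu}\ne c_{ju}=c_{iv}$. Consider the pairs $(j,v)$ of this kind with $t_{ij}\le A$ and $t_{uv}\le B$. A couple $(j,v),(j',v')$ of them is good unless
$$v'\in(T_{ij}\setminus\{u\})\cup\{j\}\qquad\text{or}\qquad j'\in(T_{uv}\setminus\{i\})\cup\{v\}.$$
For fixed $(j,v)$, the first case allows at most $A$ choices of $v'$, and then at most $B$ choices of $j'\in T_{uv'}$. The second case is symmetric. By (4) there are at most $2AB+2\sqrt n$ such pairs.

For $m\ge0$, put $A_m=16^{-m}\sqrt\kappa$ and $B_m=8^m\sqrt\kappa$. Call an allowed swap with $t_a\le t_b$ *tame* if $t_a=2$, or if $t_a\le A_m$ and $t_b\le B_m$ for some $m$. Otherwise call it *wild*.

A given side belongs to at most $2\kappa$ ordinary swaps with $t_a=2$. Indeed, $a$ determines the swap, contains a node of that side, and lies in a class of fewer than $\kappa$ nodes. Moreover $\sum_mA_mB_m=2\kappa$, and only $O(\log\kappa)$ values of $m$ have $A_m\ge2$. So if $n\le\sigma$, each side belongs to at most $M/2$ tame ordinary swaps, for a suitable $C_1$. At least half of the ordinary swaps on a crowded side are then wild, and $D$ is at most eight times the number of wild swaps. Graphs with $n>\sigma$ contribute at most $\tau(\sigma)$ to $\mathbb ED$.

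Partition the integers $t\ge3$ by the intervals $J_0=(A_1,\infty)$ and $J_m=(A_{m+1},A_m]$ for $m\ge1$. A wild swap with $t_a\in J_m$ has $t_b>B_m$ and $t_a-2\ge\max(1,A_m/48)$. Apply Lemma 2 for each $m$. The first terms form a geometric series, because $A_mB_m^2=4^m\kappa^{3/2}$. The second terms add up to at most $2\tau(\sigma)$. ∎

### 3.4 Fluctuations of the number of ordinary swaps

Fix a smooth function $\phi_0$ with $0\le\phi_0'\le1$, with $\phi_0(x)=x$ on $[0,1]$, and with $\phi_0'=0$ outside $[-1,2]$. Put $\phi(x)=s\phi_0(x/s)$.

**Lemma 5.** *If $s\ge48^2M$, then $\mathrm{Var}\,\phi(X)\lesssim\sqrt{Ms}\,\bar n+s\,\mathbb ED$.*

*Proof.* Let $U$ range over single nodes and node pairs. Let $X_U$ and $D_U$ count those swaps in $X$ and $D$ that contain all nodes of $U$. Thus $\sum_UX_U=10X$ and $\sum_UD_U=10D$.

Let $\ell_U$ be the largest size of a family of ordinary swaps containing $U$ in which no side is used more than $M$ times. A similar truncation of subgraph counts appears in [12]. Clearly $X_U-D_U\le\ell_U\le X_U$.

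Put $L=\lceil\sqrt{s/M}\rceil\ge48$, and let $\ell_*$ be the $L$-th largest of the $\ell_i$, or zero if $N<L$. Define
$$\lambda=\ell_*+16M,\qquad \theta_U=\max(\ell_U-\lambda,0),\qquad \xi_U=X_U-\theta_U .$$
Then
$$\lambda\le4X/L+16M,\qquad 0\le\xi_U\le X_U,\qquad \xi_U\le D_U+\min(X_U,\lambda). \tag{9}$$

We apply Lemma 1 with $f=\phi(X)$ and $f_i=\phi(X)-\phi(X-\xi_i)$. For $a=\{i,j\}$, write
$$f-f_i-f_j=\phi(Z_a)+\eta_a,\qquad Z_a=X-\xi_i-\xi_j+\xi_a .$$
Put $\hat\xi_U=\min(\xi_U,s)$. Since $|\phi|\lesssim s$, $|\phi'|\le1$ and $|\phi''|\lesssim1/s$, first and second differences of $\phi$ give
$$|f_i|\lesssim\hat\xi_i,\qquad |\eta_a|\lesssim\hat\xi_a+\hat\xi_i\hat\xi_j/s .$$

(i) *The terms $f_i$ and $\eta_a$.* We claim that in every graph
$$\sum_if_i^2+\sum_a\eta_a^2\lesssim sD+\sqrt{Ms}\,X . \tag{10}$$
If $X\le6s$, then $\sum_j\hat\xi_j^2\le4sX\le24s^2$, so the left side is $\lesssim\sum_U\hat\xi_U^2$. By (9) this sum is at most $20(sD+\lambda X)$, and $\lambda\le40\sqrt{Ms}$.

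If $X>6s$, then $f_i$ vanishes unless $\xi_i>X/3$, and $\eta_a$ vanishes unless $a$ contains such a node. There are at most 12 such nodes, so the left side is again $\lesssim\sum_U\hat\xi_U^2\le10sX$. If there is at least one, then (9) and $\lambda\le X/6$ give $D\ge X/6$. This proves (10).

(ii) *The terms $\phi(Z_a)$.* We have
$$Z_a=(X-X_i-X_j+X_a)+\theta_i+\theta_j-\theta_a .$$
The bracket counts the ordinary swaps that avoid both $i$ and $j$, so it is constant on $a$-fibres.

Let $d_F(\mathbf c)$ count the allowed swaps that share a side with $F$, including $F$ itself. Deleting these from an optimal family leaves a family that is admissible in $F\mathbf c$. So under $F$ every $\ell_U$, and hence also $\ell_*$, changes by at most $\min\{4M,\,d_F(\mathbf c)+d_F(F\mathbf c)\}$. For $F\in\Phi_a$ it follows that
$$(\Delta_FZ_a)^2\le144M\,[d_F(\mathbf c)+d_F(F\mathbf c)] .$$

Let $W(\mathbf c)=\{i:\ell_i>\ell_*\}$, which has at most $L$ elements. Let $W^\circ(\mathbf c)$ consist of the nodes that belong to $W$ in $\mathbf c$ and in every graph one swap away. If $\Delta_FZ_a\ne0$, then some $v\in a$ has $\ell_v-\ell_*>16M$ in $\mathbf c$ or in $F\mathbf c$, because $\ell_a\le\ell_v$. One swap changes this difference by at most $8M$, so $v\in W^\circ(\mathbf c)\cap W^\circ(F\mathbf c)$. Using (5) and the symmetry $\mathbf c\leftrightarrow F\mathbf c$, we find
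$$\sum_a\|h_a\phi(Z_a)\|^2\le144M\,\Psi,\qquad \Psi=\mathbb E\sum_{v\in W^\circ}\sum_{x\ne v}\frac1{t_{vx}}\sum_{F\in\Phi_{vx}}d_F . \tag{11}$$
Appendix C shows that $\Psi\le36L\bar n$. Since $ML\lesssim\sqrt{Ms}$, inserting (10) and (11) into Lemma 1 proves the claim. ∎

## 4 The invariant measure of 'accept all' dynamics

### 4.1 Proof of the theorem

Since $\varepsilon\le1$, we may assume that $\bar n$ exceeds any given constant. Let $\Gamma\ge1$ be a constant, to be chosen below. For $s\ge16\bar n$, take $\sigma=\Gamma s$ and $\kappa=s^{4/5}$. Once $\bar n$ is large in terms of $\Gamma$, Lemmas 3–5 apply and give
$$\mathbb E|n-X-y|\lesssim e(s),\qquad \mathrm{Var}\,\phi(X)\lesssim s\,e(s),\qquad e(s)=\sqrt\Gamma\,\bar n s^{-1/10}+\tau(\Gamma s). \tag{12}$$
The implied constants do not depend on $\Gamma$.

We first bound $\tau$. Because $y\le s/2$, the event $n>s$ implies $|n-X-y|\ge s/4$ or $\phi(X)\ge s/4$. Also $\mathbb E\phi(X)\le\bar n\le s/16$. The inequalities of Markov and Chebyshev thus give $\mathbb P(n>s)\lesssim e(s)/s$. Hence
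$$\tau(s)\le\tau(2s)+2s\,\mathbb P(n>s)\le\tau(2s)+C_2e(s)$$
with $C_2$ absolute. The number $\Theta=\sup_{s\ge16\bar n}s^{1/10}\tau(s)/\bar n$ is finite because $\Omega$ is finite, and it obeys
$$\Theta\le\big(2^{-1/10}+C_2\Gamma^{-1/10}\big)\Theta+C_2\sqrt\Gamma .$$
Choose $\Gamma$ so that the bracket is less than one. Then $\Theta\lesssim1$.

Now take $s=16\bar n$, so that $\tau(s)$ and $e(s)$ are both $\lesssim\bar n^{9/10}$. Since $0\le X-\phi(X)\le n1_{n>s}$, (12) gives
$$\mathbb E\big|n-y-\mathbb E\phi(X)\big|\le\mathbb E|n-X-y|+\tau(s)+\sqrt{\mathrm{Var}\,\phi(X)}\lesssim\bar n^{19/20}.$$
Finally, $\mathbb E|n-\bar n|\le2\,\mathbb E|n-x|$ for every constant $x$. Hence $\varepsilon\lesssim\bar n^{-1/20}$. ∎

### 4.2 Conditions for uniformity

The quantity $Y$ diverges exactly when $|\Omega|$ does. In one direction, $|\Omega|>\bar n\ge Y/2$. For the other, note that node $i$ lies on an allowed swap if and only if $Y_i>0$. A swap through $i$ preserves this property, and by (3) so does a swap avoiding $i$. The set of such nodes is therefore the same throughout $\Omega$, as is known [5]. It has at most $2Y$ elements, so $|\Omega|\le2^{2Y^2}$.

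If $n$ is constant on $\Omega$, then $\varepsilon=0$. Otherwise $\sum_{\mathbf c}|n(\mathbf c)-\bar n|\ge1$, so $\varepsilon\ge1/(2|\Omega|^2)$. The theorem thus yields a complete criterion.

**Corollary.** *Along any family of degree sequences with non-constant mobility,*
$$\varepsilon\to0\iff|\Omega|\to\infty\iff\sum_{i<j}\min(k_i,k_j)-\frac12\sum_ik_i^2\to\infty .$$

Binary matrices with fixed margins are included. Represent a matrix as a bipartite graph and link all row nodes to one another. The degrees force every graph in $\Omega$ to have this form, and the edge swaps are then the usual $2\times2$ swaps of [3].

For sparse graphs, Lemma 1 also gives explicit constants. Take $f=n$ and $f_i=n_i$, and let $m_a$ count the allowed swaps with side $a$. On an $a$-fibre, $n-n_i-n_j$ equals $-m_a$ plus a constant. From $m_{ij}\le n_i$ and $\sum_jm_{ij}=2n_i$ we get $\sum_am_a^2\le\sum_in_i^2$. Since $n_i\le k_iN\langle k\rangle$,
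$$\varepsilon\le\frac{N\langle k\rangle\sqrt{N\langle k^2\rangle}}{\bar n}\le\frac{4\langle k\rangle\sqrt{N\langle k^2\rangle}}{N-1-\langle k^2\rangle}. \tag{13}$$
The last step uses $2\bar n\ge Y$, and assumes that all $k_i\ge1$ and $\langle k^2\rangle<N-1$. For scale-free degrees $k_i\asymp(N/i)^{1/(\gamma-1)}$, this bound vanishes for all $\gamma>2$. Condition (1) requires $\gamma>5/2$.

### 4.3 Two solvable examples

**'Nearly hardcore' graphs.** These were used in [1] to demonstrate the bias. They have $K$ nodes of degree $K-1$ and two of degree one, and they violate (1). One graph has mobility $K(K-1)$, and the other $K(K-1)$ graphs have mobility $2(K-1)$. Hence $Y=2K$ and
$$\varepsilon=\frac1{2K-1}-\frac1{K^2-K+1}\to0,\qquad\text{whereas}\qquad\frac{\mathrm{Var}\,n}{\bar n^2}\to\frac14 .$$
The theorem therefore cannot be strengthened to a statement about the variance of $n$, or about relative errors in rare events.

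**Three hubs.** Take $8K$ nodes of degree one, $5K$ of degree two, and three hubs of degrees $8K+2$, $5K+2$ and $5K+2$. The degree sums force the hubs to form a triangle, and every other link to join a hub to a non-hub.

Let $p_i$ count the degree-one nodes linked to hub $i$, and $q_i$ the degree-two nodes not linked to it. Then $p_i=\bar p_i+x_i$ and $q_i=\bar q_i+x_i$, where $\bar p=(4K,2K,2K)$, $\bar q=(K,2K,2K)$ and $\sum_ix_i=0$. The mobility is
$$n=\sum_{i<j}(p_i+q_j)(p_j+q_i)=52K^2+Kx_1+\sum_ix_i^2 .$$
The probability of $(x_1,x_2,x_3)$ is proportional to $\prod_iw_i(x_i)$, where
$$w_i(x)=\frac{(4K^2)^x\,\bar p_i!\,\bar q_i!}{(\bar p_i+x)!\,(\bar q_i+x)!}.$$
Each $w_i$ is log-concave, and equals $\exp[-\frac12x^2(1/\bar p_i+1/\bar q_i)+o(1)]$ for $x=O(\sqrt K)$. So $(n-52K^2)/K^{3/2}$ tends in law to a nondegenerate Gaussian. Since $\bar n\sim52K^2$, for large $K$ we obtain
$$\varepsilon\gtrsim K^{-1/2}\gtrsim\bar n^{-1/4}.$$
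The exponent in (2) thus cannot exceed $1/4$.

This example also shows why the spectral gap of $H$ alone does not prove the theorem. Of order $K^2$ pairs of non-hubs can each change $n$ by about $K$, so $\sum_a\|h_an\|^2\gtrsim\bar n^2$.

## 5 Conclusions

The 'accept all' process is asymptotically unbiased in total variation whenever the number of accessible graphs diverges. This holds for sparse, dense, heavy-tailed and nearly rigid degree sequences alike. The acceptance probabilities of [1] remain necessary for exact sampling, and can still matter for small state spaces, rare events and unbounded observables.

We have not determined the best exponent in (2), which lies between $1/20$ and $1/4$. The constant $C$ has not been optimized, so (2) should be read as an asymptotic statement. For a given sparse network, (13) can be evaluated directly.

## Appendix A. Bounds for the pair projections

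For $m=0,1,2$, let $\Sigma_m$ be the sum of $(h_ag,h_bg)$ over ordered pairs $a,b$ with $|a\cap b|=m$. Then
$$\|Hg\|^2=\Sigma_2+\Sigma_1+\Sigma_0,\qquad \sum_i\|H_ig\|^2=2\Sigma_2+\Sigma_1 .$$
So (6) follows from $\Sigma_1\ge0$ and $\Sigma_0\ge\Sigma_2$.

This expansion is due to Caputo [13]. The encoding in A.1 and the cell decomposition in A.2 are those of [7], where $\Sigma_1\ge0$ and $\Sigma_0\ge0$ are proved. We use a smaller error term in (14), which gives $\Sigma_0\ge\Sigma_2$.

### A.1 Overlapping pairs

We use Theorem 5.1 of [6]. It states that, under the uniform measure on three-row binary matrices with any feasible row and column sums, every function $f$ obeys
$$\sum_{i=1}^3\mathrm{Var}\big(\mathbb E[f\mid\text{row }i]\big)\le2\,\mathrm{Var}\,f .$$

Fix a node triple $Q$. Condition on the graph outside $Q$, and on the number of neighbours in $Q$ of each outside node. This fixes the number of links inside $Q$. Record the links leaving $Q$ in a three-row matrix. If there is one internal link, append the vector of internal degrees as an extra column. If there are two, append that vector minus $(1,1,1)$.

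This is a bijection onto all matrices with certain margins. Fixing row $i$ is the same as fixing the $(Q\setminus\{i\})$-fibre. The quoted theorem therefore shows that all nonzero eigenvalues of $H_Q=\sum_{a\subset Q}h_a$ are at least one. Hence $\Sigma_1=\sum_Q(g,(H_Q^2-H_Q)g)\ge0$.

### A.2 Disjoint pairs

Let $a=\{i,j\}$ and $b=\{u,v\}$ be disjoint, and let $I_{ab}$ indicate that $F_{ab}$ is allowed. Define the orthogonal projection $P_{ab}g=-\frac12I_{ab}\Delta_{F_{ab}}g$. With the convention $0/0=0$, we claim
$$(h_ag,h_bg)\ge\|P_{ab}g\|^2-\tfrac12(R_{ab}+R_{ba}),\qquad R_{ab}=\mathbb E\,\frac{(E_a[I_{ab}h_ag])^2}{E_aI_{ab}} . \tag{14}$$

Condition on the graph outside $a\cup b$, on $c_{ij}$ and $c_{uv}$, and on each outside node's numbers of neighbours in $a$ and in $b$. It suffices to prove (14) in each resulting cell.

A graph in the cell is specified by the $2\times2$ block between $a$ and $b$, the set $S_a$ of outside nodes linked to $i$ but not $j$, and the analogous set $S_b$. The sum of the block's entries is fixed. Its row sums determine $|S_a|$ and its column sums determine $|S_b|$. There are no other constraints. Thus $E_a$ is conditional expectation given $S_b$, and $E_b$ is conditional expectation given $S_a$.

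If the block sum is not two, each combination of row and column sums gives exactly one block. Then $S_a$ and $S_b$ are independent, so $h_a$ and $h_b$ commute. The left side of (14) is nonnegative and the right side is zero.

If the block sum is two, split the cell into three sets: $\mathcal A$, where the swap is allowed; $\mathcal R$, where the block has a full row; and $\mathcal C$, where it has a full column. Let $\mathcal V$ be the space of functions constant on each set.

Given $S_b$, the law of $S_a$ depends only on whether $\mathcal C$ occurs, and the symmetric statement holds with $\mathcal R$. So $E_a$ and $E_b$ preserve $\mathcal V$, and $E_aE_b$ maps every function into $\mathcal V$. On $\mathcal V^\perp$ we therefore have $E_aE_b=0$, and $h_ah_b$ is the projection onto the common kernel of $E_a$ and $E_b$ in that space. This kernel contains the range of $P_{ab}$. The component of $g$ in $\mathcal V^\perp$ thus contributes at least $\|P_{ab}g\|^2$.

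For the component $g_0\in\mathcal V$, the function $h_ag_0$ vanishes on $\mathcal C$ and $h_bg_0$ vanishes on $\mathcal R$. Its contribution is zero if $\mathcal A$ is empty. Otherwise it is $\mathbb P(\mathcal A)xx'$, where $x$ and $x'$ are the averages of $h_ag$ and $h_bg$ over $\mathcal A$. By Cauchy–Schwarz, $\mathbb P(\mathcal A)x^2\le R_{ab}$ and $\mathbb P(\mathcal A)x'^2\le R_{ba}$. This proves (14).

Summing (14) gives $\Sigma_0\ge\sum_a\sum_b(\|P_{ab}g\|^2-R_{ab})$. Consider one $a$-fibre with $\beta_a\ge1$, and put $t=t_a$. Only $b\subseteq T_a$ contribute, and each has $E_aI_{ab}=q=\alpha_a\beta_a/\binom t2$. The operator $\sum_bP_{ab}$ equals $\frac12m(t-m+1)$ on $V_m$.

The sum $\sum_bR_{ab}$ is the quadratic form, evaluated at $h_ag$, of the operator $f\mapsto q^{-1}\sum_b(f,I_{ab})I_{ab}$. By symmetry this operator is a scalar $\omega_m\ge0$ on $V_m$, and $\omega_m=0$ for $m\ge3$. Its trace is $\binom t2$, and $\omega_0=\alpha_a\beta_a\ge t-1$. Hence
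$$\sum_{m\ge1}\omega_m\dim V_m\le\tfrac12(t-1)(t-2).$$
This gives $\omega_1\le t/2-1$. If $V_2$ is present, then $t\ge4$ and $\omega_2\le3/2$. So $\frac12m(t-m+1)-\omega_m\ge1$ for all $1\le m\le\beta_a$, and $\Sigma_0\ge\sum_a\|h_ag\|^2=\Sigma_2$. ∎

## Appendix B. Rarity of swaps between very different nodes

We prove Lemma 2. If $A>\sigma$, any swap counted forces $n\ge n_a\ge t_a-1>\sigma$, and the claim is immediate. So assume $r=\sqrt{\sigma/A}\ge1$. The required bound is then $\bar nr/B+\mathbb E[n_J;n>\sigma]$.

Call a node $x\notin b$ *balanced* for $b$ if it has at least $r+1$ neighbours and at least $r+1$ non-neighbours in $T_b\setminus\{x\}$. We divide the oriented swaps into two types.

**(i) Fewer than half of the nodes in $T_a\setminus b$ are balanced.** Fix $b$ and a $b$-fibre. Fibres on which $n>\sigma$ throughout contribute at most $\mathbb E[n_J;n>\sigma]$ in total. On any other fibre, the graph with $b$ deleted is fixed and has mobility at most $\sigma$.

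Put $z=\lceil A/8\rceil$. Let $Z_1$ be the set of $i\in T_b$ that have at least $z$ neighbours $x\notin b$ with $|\partial_x\cap T_b|<r+1$. Define $Z_0$ in the same way, using non-neighbours in place of neighbours. Both sets are constant on the fibre. More than $A/2$ nodes of $T_a\setminus b$ are unbalanced, and each is linked to exactly one node of $a$. Hence $a$ meets $Z_0\cup Z_1$.

Select $z$ such links $(i,x)$ for each $i\in Z_1$. A couple $(i,x),(i',x')$ is good unless $i'\in\partial_x\cup\{x\}$ or $i\in\partial_{x'}\cup\{x'\}$. By (4),
$$z|Z_1|\le2(r+2)z+2\sqrt\sigma,$$
so $|Z_1|\le22r$. The same bound holds for $Z_0$.

On the fibre, all pairs $a\subseteq T_b$ are equally likely to give an allowed swap. A fraction at most $88r/t_b$ of them meets $Z_0\cup Z_1$. As $t_b\ge B$ and $\sum_bn_b=2n$, these fibres contribute $\lesssim\bar nr/B$.

**(ii) At least half of the nodes in $T_a\setminus b$ are balanced.** For each balanced $x\in T_a\setminus b$, write $b=\{u,v\}$ with $u$ in the same part of $T_a$ as $x$. Give the tuple $(\mathbf c,a,u,v,x)$ the weight $2/(t_a-2)$. Every oriented swap of this type receives total weight at least one.

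Now replace $\mathbf c$ by $\mathbf c'=F_{a\{x,v\}}\mathbf c$. This map on tuples is injective and preserves $t_a$, so we may count the weight in $\mathbf c'$. There $u$ and $v$ lie in one part of $T_a$, and $x$ lies in the other.

Suppose first that $n(\mathbf c')>\sigma$. The oriented swap $(a,\{x,v\})$ and the order of $x,v$ leave at most $t_a-2$ choices for $u$. The total weight in $\mathbf c'$ is therefore at most $4n_J(\mathbf c')$.

Suppose next that $n(\mathbf c')\le\sigma$, and fix $u,v,x$. For $w$ in this triple, let $p_w$ count the outside nodes whose only neighbour in the triple is $w$. Let $q_w$ count those whose only non-neighbour in it is $w$. There are at most $p_xq_x$ choices for $a$.

The swap removed only the two nodes of $a$ from $T_b$, and exactly one of them was linked to $x$. So if any tuple occurs, the numbers $P=p_u+p_v$ and $Q=q_u+q_v$ obey $P,Q\ge r$ and $P+Q\ge B-3$. These imply $PQ\ge rB/5$. Expanding the product below and keeping four of its terms gives
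$$n_{ux}n_{vx}\ge(p_x+q_u)(p_u+q_x)(p_x+q_v)(p_v+q_x)\ge p_xq_x\,PQ .$$
The total weight in $\mathbf c'$ is thus at most
$$\frac2A\cdot\frac5{rB}\sum_xn_x^2\le\frac{40n^2}{ArB}\le\frac{40\,r}B\,n .$$
Averaging over $\mathbf c'$ completes the proof. ∎

## Appendix C. The number of swaps disturbed by a single swap

We bound the quantity $\Psi$ in (11). It is the expected total weight of the tuples $(v,x,F,G)$ in which $v\in W^\circ$, $F\in\Phi_{vx}$, and $G$ is an allowed swap sharing a side with $F$. Each tuple has weight $1/t_{vx}$.

**(i) $G$ contains $x$.** Each side of $G$ belongs to at most $t_{vx}$ swaps of $\Phi_{vx}$, so for fixed $(v,x,G)$ the weight is at most four. Even if $v$ ranges over all of $W$, the total in any graph is at most $4L\sum_xn_x=16Ln$.

In all other tuples $G$ contains $v$ but not $x$. Write $G=F_{\{v,w\}\{p,r\}}$ and put $G'=F_{\{x,w\}\{p,r\}}$. At least one of $p,r$ lies in $T_{vx}$.

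**(ii) Exactly one of $p,r$ lies in $T_{vx}$.** In $F\mathbf c$, node $x$ has the links to $p$ and $r$ that $v$ had in $\mathbf c$. So $G'$ is allowed in $F\mathbf c$ and shares a side with $F$. Also $v\in W(F\mathbf c)$. The map $(\mathbf c,v,x,F,G)\mapsto(F\mathbf c,v,x,F,G')$ is a weight-preserving injection into the tuples bounded in (i). The expected total is at most $16L\bar n$.

**(iii) Both $p$ and $r$ lie in $T_{vx}$.** They lie in opposite parts, so $F^*=F_{\{v,x\}\{p,r\}}$ is allowed. Exactly $t_{vx}-1$ swaps of $\Phi_{vx}$ share a side with $G$, and their combined weight is less than one. In $F^*\mathbf c$ the swap $G'$ is allowed and $v\in W$. The map $(\mathbf c,v,x,G)\mapsto(F^*\mathbf c,v,x,G')$ is injective. The expected total is therefore at most $L\,\mathbb E\sum_xn_x=4L\bar n$.

Adding the three cases gives $\Psi\le36L\bar n$. ∎
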